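\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\numberwithin{equation}{section}

\begin{document}
\title{Many-Term Weyl Laws for Schr\"odinger Operators on Flat Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A potential on a flat $n$-torus changes the number of eigenvalues $\le\la^2$ by about $\la^{n-2}$. We compute this change down to the order $\la^{(n-1)/2+\sigma}$, which is the conjectured size of the lattice point error. The result holds for every smooth potential and almost every flat torus of dimension $n\ge4$, uniformly for the pointwise Weyl law. It gives an unconditional Weyl law with about $n/4$ terms and error $O(\la^{n/2+\sigma})$. For critically singular potentials, on every flat torus and in every dimension, we show that an error bound $O(\la^\theta)$ with $\theta\ge n-2$ holds in the integrated Weyl law exactly when it holds in the lattice point problem. For $n\ge5$ this yields the optimal error $O(\la^{n-2})$, and a second term on irrational tori.
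\end{abstract}
\maketitle

Let $n\ge2$ and $\T^n=\R^n/2\pi\Z^n$, with Lebesgue measure normalized to have mass one. Flat metrics on $\T^n$ correspond to the points $Q$ of the cone $\mathcal P$ of positive definite quadratic forms. The operator $H^0=-\Delta=Q(D)$ has eigenfunctions $e_k(x)=e^{ik\cdot x}$ and eigenvalues $Q(k)$, $k\in\Z^n$. Its counting function is
\[
N_0(\la)=\#\{k\in\Z^n:Q(k)\le\la^2\}=c_Q\la^n+r_0(\la),
\]
where $c_Q$ is the volume of $\{Q\le1\}$. We call $Q$ rational if it is proportional to an integral form, and irrational otherwise. ``Almost every'' refers to Lebesgue measure on $\mathcal P$.

Landau \cite{La} proved that for every $Q$
\begin{equation}\label{landau}
r_0(\la)=O(\la^{n-2+\frac2{n+1}}),\qquad r_0(\la)\ne o(\la^{\frac{n-1}2}).
\end{equation}
For $n\ge5$, G\"otze \cite{G2} proved that
\begin{equation}\label{gotze}
r_0(\la)=O(\la^{n-2})\ \text{ for all }Q,\qquad r_0(\la)=o(\la^{n-2})\ \text{ for irrational }Q.
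\end{equation}
On a typical torus the error is far smaller. Schmidt \cite{S1} showed that
\begin{equation}\label{schmidt}
r_0(\la)=O(\la^{\frac n2+\sigma}),\quad\forall\sigma>0,\quad\text{for almost every }Q.
\end{equation}
G\"otze \cite{G1} conjectured that $\frac n2$ can be replaced here by $\frac{n-1}2$, in analogy with Hardy's conjecture for the circle problem.

Now let $V$ be real-valued and $H_V=H^0+V$. If $u_j$ is an orthonormal eigenbasis with eigenvalues $E_j$, we write
\[
N_V(\la,x)=\sum_{E_j\le\la^2}|u_j(x)|^2,\qquad N_V(\la)=\#\{j:E_j\le\la^2\}=c_Q\la^n+r_V(\la).
\]
Huang--Sogge \cite{HS} studied $r_V$ on the standard torus when the negative part of $V$ is in the Kato class. They obtained $O(\la^{n-2+2/(n+1)})$ for $V\in L^p$, $p>\frac{2n}{n+2}$, $n\ge3$, and $O(\la^{n-2+\sigma})$ for $V\in L^2$, $n\ge4$. Pointwise laws for singular potentials are due to Frank--Sabin \cite{FS} and Huang--Zhang \cite{HZ1}. The starting point of this paper is the work of Huang--Zhang \cite{HZ2}, who showed that a singularity $|x|^{-2+\eta}$, $0<\eta<1$, on the torus causes a pointwise error of exact order $\la^{n-\eta}$.

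All of these error terms are larger than $\la^{n-2}$, which is the effect of adding a constant to $H^0$. We ask how the error term for $H_V$ compares with $r_0$ at this order and below it. For smooth $V$, define the heat coefficients $a_j(x)$ by
\[
e^{-sH_V}(x,x)\sim c_Q\Gamma(\tfrac n2+1)s^{-n/2}\sum_{j\ge0}a_j(x)s^j,\qquad s\to0^+,
\]
and put
\begin{align*}
W_V(\la,x)&=c_Q\sum_{0\le j\le n/2}\frac{\Gamma(\frac n2+1)}{\Gamma(\frac n2+1-j)}\,a_j(x)\la^{n-2j}\\
&=c_Q\Big(\la^n-\tfrac n2V(x)\la^{n-2}+\tfrac{n(n-2)}{24}(3V^2-\Delta V)(x)\la^{n-4}+\cdots\Big).
\end{align*}
Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge4$ and $V\in C^\infty(\T^n)$. For almost every $Q$ and every $\sigma>0$,
\begin{equation}\label{maineq}
\sup_{x\in\T^n}\big|N_V(\la,x)-W_V(\la,x)-r_0(\la)\big|=O(\la^{\frac{n-1}2+\sigma}).
\end{equation}
\end{theorem}

By \eqref{landau}, $r_0$ admits no exponent below $\frac{n-1}2$. So every upper bound that can hold for $r_0$ passes to $H_V$, up to a factor $\la^\sigma$. Together with \eqref{schmidt} this gives:

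\begin{corollary}\label{cor}
Let $n\ge4$ and $V\in C^\infty(\T^n)$. For almost every $Q$,
\[
N_V(\la,x)=W_V(\la,x)+O(\la^{\frac n2+\sigma}),\quad\forall\sigma>0,\quad\text{uniformly in }x.
\]
Moreover, for every $\theta>\frac{n-1}2$, the error here is $O(\la^\theta)$ if and only if $r_0(\la)=O(\la^\theta)$. The same statements hold after integration in $x$.
\end{corollary}

Thus every heat coefficient with $j<n/4$ is visible in the unsmoothed spectral function, and the error is essentially the square root of the leading term. Our second theorem treats singular potentials, with no condition on the torus.

\begin{theorem}\label{sing}
Let $n\ge2$, $Q\in\mathcal P$, and $V\in L^p(\T^n)$ for some $1<p<\infty$. Assume that for every $a>0$
\begin{equation}\label{form}
\int|V||u|^2\le a\|\nabla u\|_2^2+C_a\|u\|_2^2,\qquad u\in H^1(\T^n),
\end{equation}
and define $H_V$ by its quadratic form.
\begin{enumerate}
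\item For $n-2\le\theta\le n$, we have $r_V(\la)=O(\la^\theta)$ if and only if $r_0(\la)=O(\la^\theta)$.
\item If $n\ge5$, then $r_V(\la)=O(\la^{n-2})$. For rational $Q$ we have $r_V(\la)\ne o(\la^{n-2})$, and for irrational $Q$
\[
N_V(\la)=c_Q\la^n-\tfrac n2c_Q\Big(\int V\Big)\la^{n-2}+o(\la^{n-2}).
\]
\end{enumerate}
\end{theorem}

The hypotheses hold for all $V\in L^{n/2}$ when $n\ge3$, and for all Kato potentials that lie in some $L^p$, $p>1$. They include the potentials of \cite{HZ2}. For such $V$ the theorem removes both the loss $\la^\sigma$ and the $L^2$ condition in \cite{HS}. For $n=2$ it says that the Gauss circle problem is equivalent to its analogue for any one of these potentials.

\begin{remark}
We do not determine the order of $r_0$ itself. The null set in Theorem \ref{main} may depend on $V$. Its proof uses the smoothness of $V$, and we do not obtain the many-term expansion for singular potentials.
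\end{remark}

The closest earlier expansion is due to Parnovski--Shterenberg \cite{PS}, for periodic and almost periodic operators on $\R^n$. In the periodic case this is an average of torus problems over the quasimomentum, and the lattice point error is averaged out. On a fixed torus, Bambusi--Langella--Montalto \cite{BLM} obtained asymptotics of the individual eigenvalues. To our knowledge, Corollary \ref{cor} is the first Weyl law on tori with arbitrarily many terms (as $n$ grows) for general smooth potentials.

We use the Schr\"odinger group, and follow it for times that are large powers of $\la$. There are three steps. First, $e^{itH_V}e_k$ stays within distance $\la^\eps$ of $k$ in frequency. This rests on a variant of the clustering lemma of Bourgain \cite{Bo}, which Berti--Maspero \cite{BM} extended to all flat tori. Second, it follows that $e^{itH_V}e_k$ oscillates in $Q$ essentially like $e^{itQ(k)}$, so we can integrate by parts in $Q$ without computing any eigenvalue. For $V=0$, averaging over tori is a known device, see \cite{PT}, \cite{Ke}. Third, the quadruples that survive in a fourth moment are counted with Rogers' mean value formula \cite{Ro}. Theorem \ref{sing} follows from a separate argument of Birman--Schwinger type.

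Section 1 reduces Theorem \ref{main} to two propositions, on short and long times. They are proved in Sections 2 and 3. The second one needs localization and counting estimates, which occupy Sections 4 and 5. Section 6 proves Theorem \ref{sing}. We write $A\ls B$ for $A\le CB$, where $C$ may depend on $n$, $V$, $\eps$, the fixed cutoff functions, and a compact set containing $Q$. A quantity is \emph{negligible} if it is $O_N(\La^{-N})$ for all $N$.

\section{Proof of Theorem \ref{main}}

For $\Omega\subset\Z^n$, let $H_\Omega$ be the compression of $H_V$ to the span of $\{e_l:l\in\Omega\}$. We only use finite $\Omega$ and $\Omega=\Z^n$. Spectral projections of $H_\Omega$ are extended by zero.

\begin{lemma}\label{decay}
Let $\Pi$ be the spectral projection of $H_\Omega$ on an interval $I$, and let $r\ge1$. If $\operatorname{dist}(Q(l),I)\ge r$ for all $l\in\Z^n$ with $|l-k|\le r$, then $\|\Pi e_k\|\le C_{N,V}\,r^{-N}$ for all $N$.
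\end{lemma}
\begin{proof}
For $l\in\Omega$ we have $(H_\Omega-Q(l))\Pi e_l=\sum_\xi\hat V(\xi)\Pi e_{l+\xi}$. Let $\alpha_i$ be the maximum of $\|\Pi e_l\|$ over $|l-k|\le ir/N$. For $i<N$ we get
\[
r\alpha_i\le\|\hat V\|_{\ell^1}\alpha_{i+1}+\sum_{|\xi|>r/N}|\hat V(\xi)|.
\]
Iterate this, using $\alpha_N\le1$ and the rapid decay of $\hat V$.
\end{proof}

Fix $0<\eps<\frac14$ and $0\le\chi\in C_0^\infty(\mathcal P)$, and let $\K=\operatorname{supp}\chi$. Let $\La$ be a large power of $2$, and set
\[
L=\La^\eps,\qquad J=[\La^2/2,5\La^2].
\]
Choose $A$ so that $Q(y)\ge10\La^2$ whenever $Q\in\K$ and $|y|\ge A\La/2$. Define
\[
\delta_x=\sum_{|k|\le A\La}e^{-ik\cdot x}e_k,\qquad M_V(E,x)=\|\Pi_E\delta_x\|^2,\qquad \Pi_E=\mathbf 1_{(-\infty,E]}(H_V).
\]
Then $M_V$ is nondecreasing in $E$ and is $O(\La^n)$. If the sum defining $\delta_x$ is taken over all $k$, then $M_V(E,x)$ becomes $N_V(\sqrt E,x)$. For $E\in J$ and $|k|>A\La$, Lemma \ref{decay} with $r=|k|/2$ gives $\|\Pi_Ee_k\|\le C_N|k|^{-N}$. Hence
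\begin{equation}\label{trunc}
M_V(E,x)=N_V(\sqrt E,x)+O(1),\qquad M_0(E)=N_0(\sqrt E),\qquad E\in J.
\end{equation}

Fix a real even $\varphi\in C_0^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and let
\[
h(s)=\frac12+\frac1{2\pi}\int\varphi(t)\frac{\sin ts}t\,dt,\qquad M_V^T(E,x)=\langle h(T(E-H_V))\delta_x,\delta_x\rangle .
\]
The Schwartz function $h'$ has Fourier transform $\varphi$, and $M_V^T$ is the convolution of $M_V$ with $Th'(T\,\cdot)$. We put
\[
D_T=M_V^T-M_0^T,\qquad R(E,x)=W_V(\sqrt E,x)-c_QE^{n/2}.
\]
Let $T_0=(\La L)^{-1}$, and let $T_1$ be the number of the form $2^jT_0$ in $[\La^{3n},2\La^{3n})$.

\begin{proposition}\label{short}
Uniformly for $Q\in\K$, $E\in J$ and $x\in\T^n$,
\[
D_{T_0}(E,x)=R(E,x)+O(1).
\]
\end{proposition}

\begin{proposition}\label{long}
For $T_0\le T\le T_1$,
\[
\int\chi(Q)\sup_{E\in J,\ x\in\T^n}|D_T-D_{T/2}|^4\,dQ\ls\La^{2n-2}L^{13n}.
\]
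\end{proposition}

We now deduce the theorem. Let $X=\La^{(n-1)/2}L^{4n}$. There are $O(\log\La)$ dyadic steps from $T_0$ to $T_1$, and $(\log\La)^4L^{-3n}$ is summable over dyadic $\La$. By Chebyshev's inequality and the Borel--Cantelli lemma, for almost every $Q$ with $\chi(Q)>0$ and all large $\La$,
\begin{equation}\label{smoothed}
D_{T_1}(E,x)=R(E,x)+O(X),\qquad E\in J,\ x\in\T^n.
\end{equation}

It remains to remove the smoothing. Let $\eta=\La^{1-3n}$. If $k\ne\pm l$, then $Q\mapsto Q(k)-Q(l)$ is a nonzero linear form with integer coefficients. So the set of $Q\in\K$ with $|Q(k)-Q(l)|\le4\eta$ for some $k\ne\pm l$ of length at most $A\La$ has measure $O(\La^{2n}\eta)=O(\La^{1-n})$. For almost every $Q\in\K$ and all large $\La$ we therefore have
\begin{equation}\label{sep}
M_0(E+2\eta)-M_0(E-2\eta)\le2\qquad\text{for all }E.
\end{equation}

Take a Schwartz function $G\ge0$ of integral one whose Fourier transform is supported in $[-\frac12,\frac12]$. Let $G_1=T_1G(T_1\,\cdot)$. Since $G*h'=G$, we have $G_1*(M_V-M_0)=G_1*D_{T_1}$. The mass of $G_1$ outside $[-\eta,\eta]$ is negligible. For $\La^2\le E\le4\La^2$, monotonicity and \eqref{smoothed} give
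\begin{align*}
M_V(E,x)&\le(G_1*M_V)(E+\eta,x)+O(1)\\
&=(G_1*M_0)(E+\eta)+R(E,x)+O(X)\\
&\le M_0(E+2\eta)+R(E,x)+O(X).
\end{align*}
In the same way, $M_V(E,x)\ge M_0(E-2\eta)+R(E,x)-O(X)$. By \eqref{trunc} and \eqref{sep}, we obtain \eqref{maineq} with $\sigma=4n\eps$. Countably many choices of $\eps$ and $\chi$ complete the proof.

\section{Proof of Proposition \ref{short}}

Let $f(\tau)=h(T_0(E-\tau))$. Then
\begin{equation}\label{fH}
f(H_V)-f(H^0)=\frac1{2\pi i}\int\varphi(t/T_0)e^{itE}\big(e^{-itH_V}-e^{-itH^0}\big)\frac{dt}t .
\end{equation}
Let $\Sigma_m$ be the simplex $\{v_0,\dots,v_m\ge0,\ \sum v_i=1\}$, with $dv=dv_1\cdots dv_m$. Iterating Duhamel's formula gives, in operator norm,
\[
e^{-itH_V}-e^{-itH^0}=\sum_{m=1}^n(-it)^m\int_{\Sigma_m}e^{-itv_mH^0}V\cdots Ve^{-itv_0H^0}dv+O(|t|^{n+1}).
\]
The last term contributes $O(\La^nT_0^{n+1})=O(1)$ to $D_{T_0}$.

For $\xi=(\xi_1,\dots,\xi_m)\in(\Z^n)^m$ put $\eta_0=0$, $\eta_i=\xi_1+\dots+\xi_i$, and
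\[
c_\xi(x)=e^{i\eta_m\cdot x}\prod_i\hat V(\xi_i),\qquad\zeta=\sum_iv_i\eta_i,\qquad b=\sum_iv_iQ(\eta_i)-Q(\zeta).
\]
Then $\sum_iv_iQ(k+\eta_i)=Q(k+\zeta)+b$ and $0\le b\ls|\xi|^2$. So \eqref{fH} yields
\begin{equation}\label{dyson}
D_{T_0}(E,x)=\sum_{m=1}^n\sum_\xi c_\xi(x)\int_{\Sigma_m}\ \sum_{|k|,|k+\eta_m|\le A\La}f^{(m)}(Q(k+\zeta)+b)\,dv+O(1).
\end{equation}
The terms with $|\xi|>\La^{1/2}$ are negligible. In the others we may sum over all $k$ with a negligible error, because the added points satisfy $Q(k+\zeta)\ge10\La^2\ge2E$.

The function $\Psi(y)=f^{(m)}(Q(y)+b)$ satisfies $\|\partial^\alpha\Psi\|_{L^1(\R^n)}\le C_\alpha\La^nL^{-|\alpha|}$, since $T_0\La=L^{-1}$ and $T_0\le L^{-2}$. By Poisson summation, the sum over $k$ equals, up to a negligible error,
\[
\int\Psi=(-1)^m\partial_E^{m-1}\int_0^\infty T_0h'(T_0(E-b-s))\,\tfrac n2c_Qs^{\frac n2-1}ds .
\]
The function $h'$ has integral one and all its higher moments vanish. Also $T_0^{-1}\le\La^{5/4}$ and $E-b\approx\La^2$. By Taylor's formula, this expression is $(-1)^mc_Q\partial_E^m(E-b)^{n/2}$ up to a negligible error.

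We expand in powers of $b$ and keep the powers $E^{n/2-j}$ with $j\le n/2$. The remainder is $O(1+b^n)$, which is summable against $|c_\xi|$. Restoring the large $\xi$, we find
\[
D_{T_0}(E,x)=c_Q\sum_{1\le j\le n/2}\tilde a_j(x)\,\partial_E^jE^{n/2}+O(1),
\]
where
\[
\tilde a_j(x)=(-1)^j\sum_{m=1}^j\sum_{\xi\in(\Z^n)^m}c_\xi(x)\int_{\Sigma_m}\frac{b^{j-m}}{(j-m)!}\,dv .
\]

To identify these coefficients, we apply the same expansion to the heat semigroup. It gives the absolutely convergent series
\[
e^{-sH_V}(x,x)=\sum_{m\ge0}(-s)^m\sum_\xi c_\xi(x)\int_{\Sigma_m}e^{-sb}\sum_ke^{-sQ(k+\zeta)}\,dv .
\]
By Poisson summation, the inner sum is $c_Q\Gamma(\frac n2+1)s^{-n/2}+O(s^N)$ for all $N$, uniformly in $\zeta$. Expanding $e^{-sb}$ shows that $\tilde a_j=a_j$. This proves the proposition.

\section{Proof of Proposition \ref{long}}

\subsection{Two lemmas}
Let $B_k=\{l\in\Z^n:|l-k|\le2L\}$. Let $H_k$ and $H_k^0$ be the compressions of $H_V$ and $H^0$ to $B_k$. The set $B_k$ does not depend on $Q$, which will allow us to differentiate in $Q$.

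\begin{lemma}[Localization]\label{loc}
For $Q\in\K$, $|k|\le A\La$, $t\in\R$ and all $N$,
\[
\|e^{itH_V}e_k-e^{itH_k}e_k\|\le C_N(1+|t|)^2\La^{-N}.
\]
\end{lemma}

We say that $(k_1,\dots,k_4)$ is \emph{$\rho$-resonant} if
\[
\Big\|\sum_{i=1}^4s_ik_ik_i^{t}\Big\|\le\rho\quad\text{for some real }s_i\text{ with }\tfrac14\le|s_i|\le1 .
\]

\begin{lemma}[Counting]\label{count}
Let $\Theta\ge1$. Let $\mathcal N(Q)$ be the number of $2\La L^2$-resonant quadruples $(l_i)\in(\Z^n)^4$ such that
\begin{equation}\label{shell}
\La^2/4\le Q(l_i)\le6\La^2,\qquad|Q(l_i)-Q(l_j)|\le2\Theta\qquad\text{for all }i,j.
\end{equation}
If $n\ge4$, then $\int_\K\mathcal N(Q)\,dQ\ls\La^{2n-2}\Theta^3L^{4n}$.
\end{lemma}

These lemmas are proved in Sections 4 and 5.

\subsection{The fourth moment}
Let $\psi(s)=h(s)-h(s/2)$. It has the form
\begin{equation}\label{psi}
\psi(s)=\int\beta(t)e^{its}dt,\qquad\beta\in C_0^\infty,\quad\operatorname{supp}\beta\subset\{\tfrac14\le|t|\le1\}.
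\end{equation}
By Lemma \ref{loc},
\[
D_T-D_{T/2}=\sum_{|\xi|\le2L}e^{i\xi\cdot x}\Phi_\xi(E,Q)+O(1),\qquad\Phi_\xi=\sum_{|k|,|k+\xi|\le A\La}\phi_k,
\]
where, suppressing $\xi$ in the notation,
\[
\phi_k=\big\langle\big[\psi(T(E-H_k))-\psi(T(E-H_k^0))\big]e_k,e_{k+\xi}\big\rangle .
\]
There are $O(L^n)$ values of $\xi$. Since $|J|\ge1/T$, we also have
\[
\sup_J|\Phi_\xi|^4\ls T\int_J\big(|\Phi_\xi|^4+|T^{-1}\partial_E\Phi_\xi|^4\big)dE .
\]
The function $T^{-1}\partial_E\Phi_\xi$ is $\Phi_\xi$ with $\psi'$ in place of $\psi$. So it is enough to prove, for each $\xi$ and any fixed $\psi$ as in \eqref{psi}, that
\begin{equation}\label{goal}
T\int_J\int\chi|\Phi_\xi|^4\,dQ\,dE\ls\La^{2n-2}L^{9n}.
\end{equation}

\smallskip\noindent\textbf{Nonresonant quadruples.} We write
\[
\phi_k=\int\beta(s)e^{isT(E-Q(k))}b_k(sT,Q)\,ds,\qquad b_k(t,Q)=\big\langle(e^{-it(H_k-Q(k))}-1)e_k,e_{k+\xi}\big\rangle .
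\]
The Hermitian matrix $H_k-Q(k)$ is an affine function of $Q$. Its first derivatives are diagonal, with entries $O(\|ll^t-kk^t\|)=O(\La L)$, $l\in B_k$. By Duhamel's formula,
\[
|\partial_Q^\alpha b_k(sT,Q)|\le C_\alpha(T\La L)^{|\alpha|},\qquad|s|\le1 .
\]
The same bounds hold for $\chi$, because $T\La L\ge1$.

Now insert this representation into $\int\chi\,\phi_{k_1}\phi_{k_2}\overline{\phi_{k_3}\phi_{k_4}}\,dQ$. The part of the phase that depends on $Q$ is $T\sum\pm s_iQ(k_i)$, and it is linear in $Q$. If $(k_i)$ is not $\La L^2$-resonant, its gradient has size $\gtrsim T\La L^2$ on the support of the integrand. Each integration by parts in $Q$ then gains a factor $L^{-1}$. So these quadruples make a negligible contribution to \eqref{goal}.

\smallskip\noindent\textbf{Resonant quadruples.} Let $\Theta=L\max(1,1/T)\le\La L^2$. We use three bounds.
\begin{enumerate}
\item[(a)] $|\phi_k|\ls\min(1,T)$. This follows from $\|e^{itH_k}-e^{itH_k^0}\|\le|t|\|V\|_\infty$.
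\item[(b)] $T\int_\R|\phi_k|\,dE\ls1$. This follows from the spectral theorem and the Cauchy--Schwarz inequality.
\item[(c)] $\phi_k$ is negligible unless $|Q(l)-E|\le\Theta$ for some $l\in B_k$. Indeed, otherwise the spectra of $H_k$ and $H_k^0$ are at distance at least $\Theta-\|V\|_\infty\ge\Theta/2$ from $E$, and $T\Theta\ge L$.
\end{enumerate}
Apply (b) to one factor and (a) to the other three. This gives
\[
T\int_J\prod_{i=1}^4|\phi_{k_i}|\,dE\ls\min(1,T)^3 .
\]
By (c), the left side is negligible unless there are $l_i\in B_{k_i}$ satisfying \eqref{shell}. If $(k_i)$ is $\La L^2$-resonant, then $(l_i)$ is $2\La L^2$-resonant. Each $(l_i)$ arises from $O(L^{4n})$ quadruples $(k_i)$. By Lemma \ref{count}, the left side of \eqref{goal} is
\[
\ls1+\min(1,T)^3L^{4n}\int_\K\mathcal N(Q)\,dQ\ls\La^{2n-2}L^{8n+3}.
\]
This proves \eqref{goal}.

\section{Localization estimates}

We first show that any lattice point is surrounded by an annulus that misses a given thin energy shell. The argument is a version of the one behind the clustering lemmas of \cite{Bo} and \cite{BM}. Let $\kappa=(n+2)^{n+1}$.

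\begin{lemma}\label{annulus}
Let $r$ be large in terms of $n$ and $\K$. Let $Q\in\K$, $m\in\R$, $k\in\Z^n$, and
\[
S=\{l\in\Z^n:|Q(l)-m|\le2r\}.
\]
There is $\rho\in[2r,r^\kappa]$ such that no $l\in S$ satisfies $\big||l-k|-\rho\big|\le2r$.
\end{lemma}
\begin{proof}
If no point of $S$ is within $4r$ of $k$, take $\rho=2r$. Otherwise fix such a point $k_0$. For $0\le i\le n+1$ let
\[
\rho_i=r^{(n+2)^i},\qquad F_i=\operatorname{span}\{\xi:k_0+\xi\in S,\ |\xi|\le\rho_i\}.
\]
These subspaces increase, so $F_i=F_{i+1}$ for some $i\le n$.

Let $Q(\cdot,\cdot)$ be the symmetric bilinear form of $Q$. If $k_0+\xi\in S$, then
\begin{equation}\label{chord}
|2Q(k_0,\xi)+Q(\xi)|\le4r .
\end{equation}
Hence $F_i$ has a basis of integer vectors $\xi_a$ with $|\xi_a|\le\rho_i$ and $|Q(k_0,\xi_a)|\ls\rho_i^2$. Their wedge product has norm at least one. By Cramer's rule, the coordinates of any $\xi\in F_i$ in this basis are at most $\rho_i^{n-1}|\xi|$ in size. Thus $|Q(k_0,\xi)|\ls\rho_i^{n+1}|\xi|$ on $F_i$.

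If $k_0+\xi\in S$ and $|\xi|\le\rho_{i+1}$, then $\xi\in F_{i+1}=F_i$, and \eqref{chord} forces $|\xi|\ls\rho_i^{n+1}$. Since $\rho_{i+1}=\rho_i^{n+2}$, the choice $\rho=\rho_{i+1}/2$ works for large $r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{loc}]
Let $r=L^{1/\kappa}$. Fix $m\in\Z$, and take $\rho\le L$ from Lemma \ref{annulus}. Let $P$ be the projection onto the frequencies $|l-k|\le\rho$, and let $\Pi$ be the spectral projection of $H_k$ on $[m-1,m+1]$.

The vector $\Pi[H_k,P]e_l$ is a sum of terms $\pm\hat V(l'-l)\Pi e_{l'}$, where $l$ and $l'$ lie on opposite sides of the sphere of radius $\rho$ about $k$. If $|l-l'|>r$, then $\hat V(l'-l)$ is negligible. Otherwise every lattice point within $r$ of $l'$ lies in the annulus of Lemma \ref{annulus}, so $\Pi e_{l'}$ is negligible by Lemma \ref{decay}. Thus $\|\Pi[H_k,P]\|$ is negligible. Since $\Pi$ commutes with $H_k$, Duhamel's formula gives
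\begin{equation}\label{comm}
\|\Pi[e^{isH_k},P]\|+\|[e^{isH_k},P]\Pi\|\le C_N|s|\La^{-N}.
\end{equation}

Fix $\omega\in C_0^\infty(-1,1)$ with $\sum_m\omega(\tau-m)=1$, and let $f_m(\tau)=\omega(\tau-m)e^{it\tau}$. Then $\int|s||\hat f_m(s)|\,ds\ls1+|t|$. Moreover $(1-\Pi)[f_m(H_k),P](1-\Pi)=0$. Together with \eqref{comm}, these facts yield
\[
\|[f_m(H_k),P]\|\le C_N(1+|t|)\La^{-N}.
\]
As $Pe_k=e_k$, the part of $f_m(H_k)e_k$ with frequencies $|l-k|>L$ obeys the same bound. Only $O(\La^2)$ values of $m$ contribute to $e^{itH_k}=\sum_mf_m(H_k)$. So the corresponding part of $e^{itH_k}e_k$ has norm at most $C_N(1+|t|)\La^{-N}$, for all $N$.

Finally, $(H_V-H_k)e^{itH_k}e_k$ is the part of $Ve^{itH_k}e_k$ with frequencies $|l-k|>2L$. By the rapid decay of $\hat V$, its norm is also at most $C_N(1+|t|)\La^{-N}$. One more application of Duhamel's formula proves the lemma.
\end{proof}

\section{Counting estimates}

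We first bound the volume of the resonant quadruples, and then pass from volumes to lattice points.

\begin{lemma}\label{angles}
Let $n\ge3$ and $\delta>0$. Let $\mathcal U\subset(S^{n-1})^4$ be the set of $(u_i)$ such that $\|\sum s_iu_iu_i^t\|\le\delta$ for some $s_i$ with $\frac1{16}\le|s_i|\le6$. Then $\mathcal U$ has measure $\ls\delta^{2n-4}$. Its projection to any three factors has measure $\ls\delta^{n-2}$.
\end{lemma}
\begin{proof}
By symmetry we may assume that $\theta=|u_3\wedge u_4|$ is the largest of the numbers $|u_i\wedge u_j|$. Choose a plane containing $u_1$ and $u_2$. Write $u_i=p_i+q_i$, with $p_i$ in this plane and $q_i$ orthogonal to it. Then $q_1=q_2=0$, $|q_i|\le\theta$, and
\[
\|s_3u_3q_3^t+s_4u_4q_4^t\|\le\delta .
\]
Take the wedge product in the first factor with $u_4$, then with $u_3$, and finally the inner product with $u_4$. We obtain
\begin{equation}\label{q}
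\theta|q_3|\ls\delta,\qquad\theta|q_4|\ls\delta,\qquad\operatorname{dist}(q_4,\R q_3)\ls\delta .
\end{equation}

Fix the dyadic size of $\theta$. Given $u_1$, the point $u_2$ lies in a set of measure $\ls\theta^{n-1}$. Now fix independent $u_1,u_2$. Surface measure on $S^{n-1}$ is $d\alpha\,dq$, where $\alpha$ is the polar angle of $p$. For $u_3$ and $u_4$ this angle lies in a set of length $\ls\theta$. By \eqref{q}, $u_3$ lies in a set of measure $\ls\theta(\delta/\theta)^{n-2}$. Given $u_3$, the point $u_4$ lies in a set of measure $\ls\theta(\delta/\theta)\delta^{n-3}$. The product of these three bounds is $\theta^2\delta^{2n-4}$, and summing over dyadic $\theta\le1$ proves the first claim.

For any three indices we have $p_i\wedge p_j\wedge p_k=0$, so
\[
u_i\wedge u_j\wedge u_k=q_i\wedge u_j\wedge u_k+p_i\wedge q_j\wedge u_k+p_i\wedge p_j\wedge q_k .
\]
This has norm $\ls\theta\max_i|q_i|\ls\delta$. Given $u_i$ and $u_j$, the point $u_k$ therefore lies in a set of measure $\ls(\delta/|u_i\wedge u_j|)^{n-2}$. The function $|u_i\wedge u_j|^{2-n}$ is integrable, which proves the second claim.
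\end{proof}

\begin{lemma}\label{rogers}
Let $\mathcal G\subset GL_n^+(\R)$ be compact and $1\le r\le n$. For Borel functions $f\ge0$ on the real $n\times r$ matrices,
\[
\int_{\mathcal G}\ \sum_{Y\in\Z^{n\times r},\ \operatorname{rank}Y=r}f(gY)\,dg\le C_{\mathcal G}\int f(X)\,dX .
\]
\end{lemma}
\begin{proof}
Write $g=sg_1$ with $g_1\in SL_n(\R)$. Then $s$ stays in a compact subset of $(0,\infty)$, and $g_1$ stays in a compact set, which maps to $SL_n(\R)/SL_n(\Z)$ with bounded multiplicity.

For $r<n$, the Siegel--Rogers formula \cite{Ro}, \cite{MR} states that the mean of $\sum_{\operatorname{rank}Y=r}f(g_1Y)$ over $SL_n(\R)/SL_n(\Z)$ is $\int f$. This gives the claim.

The case $r=n$ is needed only for $n=4$. The integer matrices of determinant $d\ne0$ form $b(|d|)$ free orbits of $SL_n(\Z)$, where $b(m)$ is the number of sublattices of $\Z^n$ of index $m$. The Hermite normal form gives $\sum_{m\le M}b(m)\ls M^n$. Haar measure on $GL_n(\R)$ is $|\det X|^{-n}dX$. So, after unfolding, each orbit contributes
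\[
\ls\int_{|\det X|\approx|d|}f(X)|\det X|^{-n}dX .
\]
Summing over the orbits proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
Write $Q(l)=|gl|^2$. Lebesgue measure on $\K$ is comparable to the image of Haar measure on the compact set $\mathcal G$ of all such $g\in GL_n^+(\R)$. If $(l_i)$ is counted by $\mathcal N(Q)$, then the vectors $x_i=gl_i$ satisfy
\[
\La^2/4\le|x_i|^2\le6\La^2,\qquad\big||x_i|^2-|x_j|^2\big|\le2\Theta,\qquad(x_i/|x_i|)_i\in\mathcal U,
\]
with $\delta=CL^2/\La$. Let $\mathcal D\subset(\R^n)^4$ be the compact set defined by these conditions. For nonempty $I\subset\{1,2,3,4\}$, let $\mathcal D_I$ be its projection to the factors in $I$.

In polar coordinates, the radial integrals for $\mathcal D_I$ contribute $\ls\La^{n|I|}(\Theta/\La^2)^{|I|-1}$. By Lemma \ref{angles}, the volumes of $\mathcal D_I$ for $|I|=1,2,3,4$ are bounded by constant multiples of
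\[
\La^n,\qquad\La^{2n-2}\Theta,\qquad\La^{3n-4}\Theta^2\delta^{n-2},\qquad\La^{4n-6}\Theta^3\delta^{2n-4}.
\]
In all four cases,
\begin{equation}\label{vol}
|\mathcal D_I|\ls\La^{2n-2}\Theta^3L^{4n-8}.
\end{equation}

Regard $(l_i)$ as an integer $n\times4$ matrix $X$, of rank $r\in\{1,2,3,4\}$. The real span of its rows meets $\Z^4$ in a primitive lattice $\Gamma$ of rank $r$, with $\det\Gamma\ls\La^4$. For each $\Gamma$, fix an $r\times4$ matrix $Z$ whose rows form a basis. Then $X=YZ$ for a unique integer $n\times r$ matrix $Y$ of rank $r$.

By the Cauchy--Binet formula, some set $I$ of $r$ columns of $Z$ satisfies $|\det Z_I|\ge\det\Gamma/\sqrt6$. If $gX\in\mathcal D$, then $gYZ_I\in\mathcal D_I$. By Lemma \ref{rogers}, the contribution of $\Gamma$ to $\int_\K\mathcal N$ is
\[
\ls|\det Z_I|^{-n}|\mathcal D_I|\ls(\det\Gamma)^{-n}|\mathcal D_I| .
\]
By a theorem of Schmidt \cite{S2}, the number of primitive sublattices of $\Z^4$ with determinant at most $M$ is $O(M^4)$. Since $n\ge4$, the sum of $(\det\Gamma)^{-n}$ over $\det\Gamma\ls\La^4$ is $O(\log\La)$. With \eqref{vol}, this proves the lemma.
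\end{proof}

\section{Proof of Theorem \ref{sing}}

In this section $Q$ is fixed. Let $\nu_V(E)$ be the number of eigenvalues of $H_V$ that are at most $E$. For $w>0$ put
\[
\mu(E)=\sup_{s\le E}\#\{k:s\le Q(k)\le s+1\},\qquad\mathcal A=|H^0-E|+w,
\]
and let $\mathcal A(k)=|Q(k)-E|+w$.

Suppose that $|\langle Vu,u\rangle|\le\frac12\langle\mathcal Au,u\rangle$ on a subspace of $H^1$ of codimension at most $d$. On this subspace, the form of $H_V-E$ lies between those of $H^0-E\pm\frac12\mathcal A$. We have $s-\frac12(|s|+w)>0$ for $s>w$, and $s+\frac12(|s|+w)\le0$ for $s\le-w$. So the min-max principle gives
\begin{equation}\label{minmax}
\nu_0(E-w)-d\le\nu_V(E)\le\nu_0(E+w)+d .
\end{equation}

\begin{lemma}\label{codim}
For $E\ge E_0(V,Q)$ and all $w>0$, we have $\int|V||u|^2\le\frac14\langle\mathcal Au,u\rangle$ on a subspace of $H^1$ of codimension at most $C_p\|V\|_p^p(w^{-p}+w^{1-p})\mu(2E)$.
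\end{lemma}
\begin{proof}
Let $S$ be the projection onto the frequencies with $Q(k)\le2E$. On the range of $1-S$ we have $\mathcal A\ge H^0/2\ge E$. For large $E$, \eqref{form} therefore gives
\[
\||V|^{1/2}(1-S)u\|\le\tfrac14\|\mathcal A^{1/2}u\| .
\]
For the other part we use the Kato--Seiler--Simon inequality for Schatten norms,
\[
\|f(x)g(D)\|_{q}\le\|f\|_{L^q}\|g\|_{\ell^q},\qquad2\le q\le\infty .
\]
As in \cite[Theorem 4.1]{Si}, it follows by interpolation from the evident cases $q=2,\infty$. With $q=2p$ and $K=|V|^{1/2}S\mathcal A^{-1/2}$, we get
\[
\|K\|_{2p}^{2p}\le\|V\|_p^p\sum_{Q(k)\le2E}\mathcal A(k)^{-p}\le C_p\|V\|_p^p(w^{-p}+w^{1-p})\mu(2E).
\]
At most $16^p\|K\|_{2p}^{2p}$ singular values of $K$ exceed $\frac14$. If $\mathcal A^{1/2}u$ is orthogonal to the corresponding singular vectors, then $\||V|^{1/2}Su\|\le\frac14\|\mathcal A^{1/2}u\|$. Adding the two bounds proves the lemma.
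\end{proof}

\noindent\textbf{Proof of (1).} For $w\ge1$, \eqref{minmax} holds with $d\le Cw^{1-p}\mu(2E)$, where $C$ is independent of $w$. Taking $w=1$, we see that
\[
|r_V(\la)-r_0(\la)|\ls\mu(2\la^2).
\]
So it is enough to show that either hypothesis implies $\mu(E)\ls E^{\theta/2}$. This is clear if $r_0(\la)=O(\la^\theta)$, because $\theta\ge n-2$.

Suppose instead that $r_V(\la)=O(\la^\theta)$. For large $s$, \eqref{minmax} gives
\[
\nu_0(s+1)-\nu_0(s-1)\le\nu_V(s+1+w)-\nu_V(s-1-w)+2Cw^{1-p}\mu(4s).
\]
Fix $w$ so large that $2Cw^{1-p}\le4^{-n}$. Then
\[
\mu(E)\le C'E^{\theta/2}+4^{-n}\mu(4E),\qquad E\ge1 .
\]
We iterate this inequality and use the trivial bound $\mu(E)\ls E^{n/2}$. This gives $\mu(E)\ls E^{\theta/2}$.

\smallskip\noindent\textbf{Proof of (2).} By \eqref{gotze} and part (1), we have $r_V(\la)=O(\la^{n-2})$ and $\mu(E)\ls E^{n/2-1}$. Let $\bar V=\int V$. We claim that for every fixed $0<w<1$,
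\begin{equation}\label{fine}
\nu_0(E-\bar V-w)-o(E^{\frac n2-1})\le\nu_V(E)\le\nu_0(E-\bar V+w)+o(E^{\frac n2-1}).
\end{equation}

To prove this we may assume $\bar V=0$. Given $\eps>0$, write $V=V_1+V_2$, where $V_1$ is a real trigonometric polynomial of mean zero and $\|V_2\|_p\le\eps w$. Lemma \ref{codim} applies to $V_2$, with codimension $O(\eps^pE^{n/2-1})$.

For $V_1$, choose $M$ with $\|\hat V_1\|_{\ell^1}(wM)^{-1/2}\le\frac14$. Let $\mathcal Z$ be the set of $k$ such that $\mathcal A(k)\le M$ and $\mathcal A(k+\xi)\le M$ for some $\xi\in\operatorname{supp}\hat V_1$. If $k\notin\mathcal Z$, then $\mathcal A(k)\mathcal A(k+\xi)\ge wM$ for all these $\xi$. By Schur's test,
\[
|\langle V_1u,u\rangle|\le\tfrac14\langle\mathcal Au,u\rangle\qquad\text{if }\hat u=0\text{ on }\mathcal Z .
\]

To count $\mathcal Z$, fix $\xi$, which is nonzero. The corresponding $k$ satisfy $Q(k,\xi)=O(1)$, so each class in $\Z^n/(\Z^n\cap\R\xi)$ contains $O(1)$ of them. The form
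\[
Q'(k)=Q(k)-Q(k,\xi)^2/Q(\xi)
\]
is well defined and positive definite on this quotient lattice of rank $n-1$, and these $k$ satisfy $Q'(k)=E+O(1)$. By \eqref{landau} in dimension $n-1$,
\[
\#\mathcal Z=O(E^{\frac12(n-3+\frac2n)})=o(E^{\frac n2-1}).
\]
Hence \eqref{minmax} holds with $d\le(C\eps^p+o(1))E^{n/2-1}$. As $\eps$ is arbitrary, this proves \eqref{fine}.

If $Q$ is irrational, insert \eqref{gotze} into \eqref{fine} and let $w\to0$. This gives the two-term formula.

If $Q$ is rational, its values lie in $a\Z$ for some $a>0$. Take $w<\min(1,a/4)$. By \eqref{fine}, $\nu_V$ increases by $o(j^{n/2-1})$ on the interval $\bar V+a[j+\frac14,j+\frac34]$, as the integer $j$ tends to infinity. On the same interval, $c_QE^{n/2}$ increases by $\approx j^{n/2-1}$. Therefore $r_V(\la)\ne o(\la^{n-2})$, and the proof is complete.

\end{document}
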